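\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title{Convexity of Chance Constraints for Radial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 90C15, 52A40}
\keywords{Chance constraints; eventual convexity; radial probability measures; Ehrhard inequality; Student distributions; stable distributions.}

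\begin{document}

\begin{abstract}
Let $\xi$ be a rotationally invariant random vector in $\R^n$, $n\ge2$, and let $K$ be a proper closed convex set with nonempty interior. We ask when the pairs $(A,b)$ with $\PP(A\xi+b\in K)\ge p$ form a convex set. For the Gaussian measure we prove that this happens only if $K$ is a half-space or a slab. In particular, the Gaussian quadratic chance constraint is nonconvex at every level $p$, which answers a question of Lubin, Bienstock and Vielma. The quadratic constraint is also nonconvex at every level for all isotropic stable and Student measures, with exactly one exception: for the Student measure with two degrees of freedom it is convex once $p$ exceeds an absolute constant smaller than one.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A chance constraint requires a random vector $A\xi+b$ to lie in a convex set $K$ with probability at least $p$, where $A$ and $b$ depend affinely on a decision variable. Suppose that $\xi$ is Gaussian. In 1963, Kataoka \cite{Ka} and van de Panne and Popp \cite{PP} showed that the constraint is convex if $K$ is a half-space and $p\ge1/2$. Pr\'ekopa \cite{Pr} proved convexity for every $K$ when $A$ is fixed, and Borell \cite{Bo1} extended this to a class of measures containing the Student laws.

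\smallskip

Lubin, Bienstock and Vielma \cite{LBV} proved joint convexity in $(A,b)$ for slabs and $p\ge1/2$. They then considered the quadratic constraint
\begin{equation}\label{eq:H}
 H_p=\bigl\{(a,b,c,d,r):\ \PP\bigl((a\cdot\xi+b)^2+(c\cdot\xi+d)^2\le r\bigr)\ge p\bigr\},
\end{equation}
where $a,c\in\R^n$ and $b,d,r\in\R$. It models line limits in power networks; see also \cite{LDR}. They found that $H_p$ is not convex for $1-p=0.455$ and left open whether it is convex for $p$ close to $1$, which is the range used in applications. Convexity at all sufficiently high levels is called eventual convexity. It was established for several classes of constraints by Henrion and Strugarek \cite{HS} and by van Ackooij and Malick \cite{AM}. The criterion in \cite{AM} covers the centered case $b=d=0$ of \eqref{eq:H}. To our knowledge, the general question has remained open.

\smallskip

In this paper we answer it in the negative: \emph{the set $H_p$ is not convex for any $p\in(0,1)$.} In fact, half-spaces and slabs are the only sets $K$ that give a convex Gaussian constraint. We also decide eventual convexity of the quadratic constraint for every Student and isotropic stable law.

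Our counterexamples draw in part on the work of Byczkowski, Ma{\l}ecki and \.Zak \cite{BMZ} on analogues of Ehrhard's inequality \cite{Eh} for radial measures; see also Huang, Tang and Wang \cite{HTW}. Such inequalities control the constraint when $A$ changes by a positive scalar factor, because the sets $\{x:Ax+b\in K\}$ are then related by Minkowski addition. They do not apply when $A$ changes shape. However, the half-space tests of \cite{BMZ} can be adapted to that situation.

\smallskip

Throughout, $n\ge2$ and $\xi$ has a density $\varphi(|x|^2)$ on $\R^n$, where the profile $\varphi$ is continuous, strictly positive and nonincreasing. We denote by $F$ and $f$ the distribution function and the density of $\xi_1$. A \emph{target} is a closed convex set $K\subsetneq\R^m$ with nonempty interior. For $0<p<1$ put
\begin{equation}\label{eq:C}
 P_K(A,b)=\PP(A\xi+b\in K),\qquad
 \CC_p(K)=\{(A,b)\in\R^{m\times n}\times\R^m:P_K(A,b)\ge p\}.
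\end{equation}
A slab is the closed region between two parallel hyperplanes, and $B^m$ is the closed Euclidean unit ball. Tails are measured by the condition
\begin{equation}\label{eq:D}
 \varphi\in C^2([0,\infty)),\qquad
 |\varphi^{(j)}(s)|\le C(1+s)^{-(n+\nu)/2-j}\quad(j=0,1,2),
\end{equation}
where $\nu>0$. The Student measure with $\nu$ degrees of freedom has profile proportional to $(1+s)^{-(n+\nu)/2}$. The choice of scale has no effect on convexity of $\CC_p(K)$.

\subsection{Sufficient conditions}

The first statement contains the known convex cases. We include its short proof for completeness.

\begin{proposition}\label{prop:slab}
If $p\ge1/2$ and $K$ is a half-space or a slab, then $\CC_p(K)$ is convex.
\end{proposition}

For one Student measure, the ball is also admissible.

\begin{theorem}[Two degrees of freedom]\label{thm:two}
There is an absolute constant $p_0<1$ with the following property. If $\xi$ has the Student law with $\nu=2$, then $\CC_p(B^m)$ is convex for all $m,n$ and all $p\in[p_0,1)$.
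\end{theorem}

\subsection{Necessary conditions}

For lighter tails, no target beyond those of Proposition~\ref{prop:slab} is admissible at any level.

\begin{theorem}[Shear obstruction]\label{thm:shear}
Assume \eqref{eq:D} with some $\nu>2$. Let $K$ be a target and $0<p<1$. Then $\CC_p(K)$ is convex if and only if $p\ge1/2$ and $K$ is a half-space or a slab.
\end{theorem}

No smoothness or boundedness of $K$ is assumed. For heavier tails, the ball is excluded for a different reason.

\begin{theorem}[Tail obstruction]\label{thm:tail}
Let $0<\nu<2$. Assume \eqref{eq:D}, and suppose that $s^{(n+\nu)/2}\varphi(s)$ has a positive limit as $s\to\infty$. Then $\CC_p(B^m)$ is not convex for any $m\ge2$ and $0<p<1$.
\end{theorem}

\subsection{Sharp classifications}

The first consequence answers the question of \cite{LBV}.

\begin{corollary}[The Gaussian quadratic constraint]\label{cor:gauss}
For every nondegenerate Gaussian vector in $\R^n$, $n\ge2$, and every $0<p<1$, the set $H_p$ in \eqref{eq:H} is not convex.
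\end{corollary}

\begin{corollary}[Student and stable laws]\label{cor:class}
Let $m,n\ge2$. Suppose that $\xi$ has a Student law with $\nu>0$ degrees of freedom, or an isotropic stable law of index $0<\alpha\le2$. The following are equivalent:
\begin{enumerate}
\item $\CC_p(B^m)$ is convex for some $p\in(0,1)$;
\item $\CC_p(B^m)$ is convex for all $p$ sufficiently close to $1$;
\item $\xi$ has the Student law with $\nu=2$.
\end{enumerate}
\end{corollary}

\subsection{Method and organization}

Three ideas have counterparts in \cite{BMZ}, from which we adapt the last two. The first is to write the mass outside a one-dimensional section as a sum of two tails, and to control its second derivative jointly in all parameters; compare \cite[Lemma~1]{BMZ}. Section~\ref{sec:two} does this on lines through $b$, which are also the lines used in \cite{AM}, and proves the sufficient conditions. The second is to bend a half-space by a small convex graph and follow the corresponding one-dimensional threshold \cite[Lemma~7]{BMZ}. The third is to read a failure of convexity from the second term of a tail expansion \cite[Theorem~4]{BMZ}. Expansions of perturbed quantiles are also familiar in risk theory \cite{GLS}.

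Section~\ref{sec:reduction} shows that every target other than a half-space or a slab has a bent half-plane as an affine limit of a planar section. Section~\ref{sec:necessary} proves both obstructions for these half-planes. The new step in Theorem~\ref{thm:shear} is to combine the bending with two shears of different orders of magnitude. Section~\ref{sec:class} proves the corollaries.

\section{Sums of two tails and the convex cases}\label{sec:two}

We first treat slabs, where there is only one pair of tails. For the ball we then average over a family of such pairs.

\subsection{Half-spaces and slabs}

\begin{proof}[Proof of Proposition~\ref{prop:slab}]
Let $u$ be a normal vector of $K$ and put $\sigma=|A^Tu|$, a convex function of $A$. For $K=\{u\cdot y\le a_+\}$ the constraint reads $a_+-u\cdot b\ge\sigma F^{-1}(p)$. It is convex because $F^{-1}(p)\ge0$.

Let $K=\{a_-\le u\cdot y\le a_+\}$. The tail $1-F$ is convex and decreasing on $[0,\infty)$. Hence
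\[
 D=\{(s,t)\in[0,\infty)^2:(1-F(s))+(1-F(t))\le1-p\}
\]
is convex and $D+[0,\infty)^2=D$. Set $0\cdot D=[0,\infty)^2$. Since $p\ge1/2$, the constraint is equivalent to $(a_+-u\cdot b,\,u\cdot b-a_-)\in\sigma D$. Convexity follows from the inclusions $\sigma D+\sigma'D\subseteq(\sigma+\sigma')D\subseteq\sigma D$, valid for $\sigma,\sigma'\ge0$.
\end{proof}

\subsection{A two-tail formula for the ball}

In the rest of this section $\xi$ has the Student law with $\nu=2$, and $C$ denotes absolute constants. We may write $\xi=G/R$, where $G$ is standard Gaussian in $\R^n$, the variable $R>0$ is independent of $G$, and $\PP(R\ge r)=e^{-r^2/2}$. For $|b|<1$ set
\begin{equation}\label{eq:variables}
 h=1-|b|^2,\qquad x=\frac{b\cdot AG}{h},\qquad y=\frac{AG}{\sqrt h},\qquad u=x^2,\qquad q=|y|^2 .
\end{equation}
We also put $\Delta=u+q$, $\delta=\E\Delta$ and $\Pi=1-P_{B^m}(A,b)$.

\begin{lemma}\label{lem:formula}
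For $|b|<1$ we have $\Pi=\E\,\Theta(u,q)$, where
\[
 \Theta(u,q)=1-e^{-u-q/2}\cosh\sqrt{u(u+q)} .
\]
Moreover,
\begin{equation}\label{eq:small}
 \Pi\ge\tfrac12\bigl(1-(1+\delta)^{-1/2}\bigr).
\end{equation}
For $u,q\ge0$ and $\omega=(1+\Delta)^2$, the function $\Theta$ satisfies
\begin{equation}\label{eq:bounds}
 |\nabla\Theta|+|D^2\Theta|\le C\omega,\qquad
 |\Theta_u-1|+|\Theta_q-\tfrac12|\le C\omega\Delta,\qquad
 |\Theta_u-2\Theta_q|\le C\omega q .
\end{equation}
\end{lemma}

\begin{proof}
The condition $|A\xi+b|\le1$ is equivalent to $R^2-2xR-q\ge0$. This means $R\ge\lambda_+$, where $\lambda_\pm=\sqrt{x^2+q}\pm x$. Replacing $G$ by $-G$ exchanges $\lambda_+$ and $\lambda_-$. Thus
\begin{equation}\label{eq:twotails}
 \Pi=\tfrac12\E\bigl[(1-e^{-\lambda_+^2/2})+(1-e^{-\lambda_-^2/2})\bigr].
\end{equation}
Since $\lambda_\pm^2/2=u+q/2\pm x\sqrt{u+q}$, this is the stated formula.

The variable $\Delta$ is a nonnegative quadratic form in $G$. If $d_i$ are its eigenvalues, then $\E e^{-\Delta/2}=\prod_i(1+d_i)^{-1/2}\le(1+\delta)^{-1/2}$. As $\max(\lambda_+^2,\lambda_-^2)\ge\Delta$, \eqref{eq:small} follows from \eqref{eq:twotails}.

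The function $c(w)=\cosh\sqrt w=\sum_jw^j/(2j)!$ is entire, and comparison of coefficients gives $0\le c',c''\le c$ on $[0,\infty)$. Also $e^{-u-q/2}c(u(u+q))\le1$. The first bound in \eqref{eq:bounds} follows by differentiation. A direct computation gives
\[
 \Theta_u(u,0)=e^{-2u}=2\Theta_q(u,0).
\]
The other two bounds now follow from the mean value theorem.
\end{proof}

\subsection{The second derivative along a line}

Let $(A,b)$ depend affinely on $t$, with $|b|<1$. Dots denote derivatives in $t$, and $\eta=\dot h/h$. The function $\Pi$ need not be convex in $t$, but it satisfies an inequality that excludes interior maxima.

\begin{lemma}\label{lem:ode}
There are absolute constants $\delta_0\in(0,1)$ and $C_0$ such that
\[
 \ddot\Pi+2\eta\dot\Pi+C_0\dot\Pi^2\ge0\qquad\text{whenever }\delta\le\delta_0 .
\]
\end{lemma}

\begin{proof}
Put $g=\dot AG/\sqrt h$ and $\beta=\dot b/\sqrt h$, so that $\ddot h/h=-2|\beta|^2$. Differentiating the identities $hx=b\cdot AG$ and $hq=|AG|^2$ gives
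\[
 \dot q=2y\cdot g-\eta q,\qquad
 \ddot x+2\eta\dot x=2g\cdot\beta+2|\beta|^2x,\qquad
 \ddot q+2\eta\dot q=2|g|^2+2|\beta|^2q .
\]
Let $z=g+2x\beta$. Then
\[
 \ddot u+2\eta\dot u=2\dot x^2+|z|^2-|g|^2,\qquad |z|^2-|g|^2=4\bigl(x\,z\cdot\beta-x^2|\beta|^2\bigr).
\]
By \eqref{eq:bounds} we may differentiate twice under the expectation. We obtain
\begin{equation}\label{eq:second}
\begin{split}
 \ddot\Pi+2\eta\dot\Pi=\E\Bigl[\,&2\Theta_u\dot x^2+2\Theta_q\bigl(|z|^2+|\beta|^2q\bigr)\\
 &+4(\Theta_u-2\Theta_q)\bigl(x\,z\cdot\beta-x^2|\beta|^2\bigr)
 +D^2\Theta\bigl[(\dot u,\dot q),(\dot u,\dot q)\bigr]\Bigr].
\end{split}
\end{equation}

We compare each term with
\[
 S=\dot x^2+|z|^2+|\beta|^2q .
\]
Since $|x|,\sqrt q\le\sqrt\Delta$ and $|\dot x|,|z|,|\beta|\sqrt q\le\sqrt S$, we have
\begin{equation}\label{eq:elementary}
\begin{gathered}
 q\,\bigl|x\,z\cdot\beta-x^2|\beta|^2\bigr|\le2\Delta S,\qquad |\dot u|\le2\sqrt{\Delta S},\\
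 |y\cdot g|\le\sqrt q\,|z|+2|x|\,|\beta|\sqrt q\le3\sqrt{\Delta S}.
\end{gathered}
\end{equation}
By \eqref{eq:bounds}, the expression in brackets in \eqref{eq:second} is therefore at least
\[
 S-C\omega(\Delta S+\eta^2q^2).
\]

Each of $S,\Delta,q$ is a nonnegative quadratic form in $G$. For any such form $Q$, diagonalization and Minkowski's inequality give $\|Q\|_{L^r}\le\|G_1^2\|_{L^r}\E Q$ for $r\ge1$. Assume $\delta\le1$. H\"older's inequality then yields
\begin{equation}\label{eq:almost}
 \ddot\Pi+2\eta\dot\Pi\ge(1-C\delta)\,\E S-C\eta^2(\E q)^2 .
\end{equation}

The last term is controlled by the first derivative. Indeed,
\[
 \eta\,\E[\Theta_qq]=\E[\Theta_u\dot u+2\Theta_q\,y\cdot g]-\dot\Pi .
\]
The same moment estimates give $\E[\Theta_qq]\ge(\frac12-C\delta)\E q$. By \eqref{eq:elementary}, the expectation on the right is at most $C\sqrt{\delta\,\E S}$ in absolute value. For small $\delta$ we conclude that
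\[
 \eta^2(\E q)^2\le C\delta\,\E S+C\dot\Pi^2 .
\]
Substituting this in \eqref{eq:almost} and choosing $\delta_0$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Define $p_0\in(3/4,1)$ by $4(1-p_0)=1-(1+\delta_0)^{-1/2}$, and let $p\ge p_0$. Take two points of $\CC_p(B^m)$ with $|b|<1$, and join them by a segment parametrized by $t\in[0,1]$. If $A\xi+b$ lies in $B^m$ at both ends, it does so along the segment. Hence
\[
 \Pi(t)\le\Pi(0)+\Pi(1)\le2(1-p_0),
\]
and \eqref{eq:small} gives $\delta\le\delta_0$ for all $t$. By Lemma~\ref{lem:ode}, the function
\[
 t\longmapsto h(t)^2e^{C_0\Pi(t)}\,\dot\Pi(t)
\]
is nondecreasing. Thus $\dot\Pi$ cannot pass from positive to negative values, and
\[
 \Pi(t)\le\max\{\Pi(0),\Pi(1)\}\le1-p .
\]
So $\CC_p(B^m)\cap\{|b|<1\}$ is convex.

Suppose that $|b|\ge1$ and $A\ne0$. Almost surely, at most one of the points $b\pm A\xi$ lies in $B^m$, and so $P_{B^m}(A,b)\le1/2$. The only remaining points of $\CC_p(B^m)$ are therefore the pairs $(0,b)$ with $|b|=1$. The set $\CC_p(B^m)$ is closed by the reverse Fatou inequality. It is thus the closure of the convex set just considered.
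\end{proof}

\section{Reduction to bent half-planes}\label{sec:reduction}

The counterexamples use only $(\xi_1,\xi_2)$ and a planar section of the target. In this section and the next, $\rho(x)=\varphi_2(|x|^2)$ is the density of $(\xi_1,\xi_2)$, where
\[
 \varphi_2(s)=\int_{\R^{n-2}}\varphi(s+|z|^2)\dd z
\]
and $\varphi_2=\varphi$ if $n=2$. The substitution $z=\sqrt{1+s}\,z'$ shows that \eqref{eq:D} passes to $\varphi_2$, with $n$ replaced by $2$. The same holds for the limit assumption in Theorem~\ref{thm:tail}. In particular, \eqref{eq:D} gives
\begin{equation}\label{eq:rho}
 |D^j\rho(x)|\le C(1+|x|)^{-2-\nu-j}\qquad(j=0,1,2).
\end{equation}

Call a target $L\subset\R^2$ \emph{$p$-obstructed} if there are pairs $(A_0,b_0)$ and $(A_1,b_1)$, with midpoint $(A_{1/2},b_{1/2})$, such that
\begin{equation}\label{eq:obstructed}
 P_L(A_0,b_0)>p,\qquad P_L(A_1,b_1)>p,\qquad P_L(A_{1/2},b_{1/2})<p .
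\end{equation}
Here the three matrices are required to be invertible $2\times2$ matrices, acting on $(\xi_1,\xi_2)$. Invertible affine maps preserve this property. For a convex function $\psi:\R\to[0,\infty)$ and $\varepsilon>0$, put
\[
 L_{\varepsilon,\psi}=\{x\in\R^2:x_1+\varepsilon\psi(x_2)\le0\}.
\]

\begin{lemma}\label{lem:blowup}
Let $K$ be a target that is neither a half-space nor a slab, and let $N>2$. There is a convex function $\psi$ with
\begin{equation}\label{eq:psi}
 \psi(0)=0,\qquad\psi\not\equiv0,\qquad0\le\psi(x)\le\max\{1,|x|^N\},
\end{equation}
such that $\CC_p(K)$ is nonconvex whenever $L_{\varepsilon,\psi}$ is $p$-obstructed for some $\varepsilon>0$. For $K=B^m$, $m\ge2$, one can take $\psi(x)=x^2$.
\end{lemma}

\begin{proof}
The set $K$ has two linearly independent outer normals. Intersect it with the plane parallel to both normals through an interior point. The section $L$ is a planar target containing no line. If $L$ is $p$-obstructed, then $\CC_p(K)$ is not convex.

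Since $L$ contains no line, its boundary is not locally straight everywhere. In suitable affine coordinates, a piece of it is the graph $x_1=-\psi_0(x_2)$, $a\le x_2\le a'$, with $L$ on the side of smaller $x_1$, where $\psi_0$ is convex and
\[
 \psi_0(a)=\psi_0(a')=0>\min\psi_0 .
\]
For small $c>0$, the function $\psi_0(x)-c(x-a)(x-a')$ attains its minimum at an interior point. Translate the corresponding boundary point to the origin and apply a shear. We may then assume that
\[
 \psi_0(0)=0,\qquad\psi_0(x)\ge cx^2\quad(|x|\le r_0),
\]
and that $L$ coincides with $\{x_1+\psi_0(x_2)\le0\}$ in a neighborhood $U$ of the origin.

We select scales as in the construction of P\'olya peaks. Let $M(r)=\max\{\psi_0(r),\psi_0(-r)\}$, and let $r_j$ maximize $M(r)r^{-N}$ on $[1/j,r_0]$. Since $M(r)r^{-N}\to\infty$ as $r\downarrow0$, we have $r_j\to0$. The convex functions $\psi_j(x)=\psi_0(r_jx)/M(r_j)$ satisfy
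\[
 \max\{\psi_j(1),\psi_j(-1)\}=1,\qquad0\le\psi_j(x)\le\max\{1,|x|^N\}\quad(|x|\le r_0/r_j).
\]
A subsequence converges locally uniformly to a convex function $\psi$ satisfying \eqref{eq:psi}. For the ball we may start from $\psi_0(x)=1-\sqrt{1-x^2}$, and then $\psi(x)=x^2$.

Fix $\varepsilon>0$ and put $T_j=\diag(\varepsilon/M(r_j),1/r_j)$. Inside $T_jU$, the set $T_jL$ coincides with $\{x_1+\varepsilon\psi_j(x_2)\le0\}$. Every bounded set lies in $T_jU$ for large $j$. Hence the indicators of $T_jL$ converge almost everywhere to that of $L_{\varepsilon,\psi}$, and
\[
 P_{T_jL}(A,b)\longrightarrow P_{L_{\varepsilon,\psi}}(A,b)
\]
for every invertible $A$. The strict inequalities \eqref{eq:obstructed} therefore pass from $L_{\varepsilon,\psi}$ to $T_jL$ for large $j$. By affine invariance, $L$ is then $p$-obstructed.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

Fix $0<p<1$ and a convex function $\psi$ satisfying \eqref{eq:psi}. Define the threshold $\kappa=\kappa(\varepsilon)$ by
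\begin{equation}\label{eq:kappa}
 \PP\bigl(\xi_1+\varepsilon\psi(\xi_2)\le\kappa(\varepsilon)\bigr)=p,\qquad\varepsilon\ge0 .
\end{equation}
The probability is jointly continuous in $(\varepsilon,\kappa)$ and strictly increasing in $\kappa$. Thus $\kappa$ is continuous, with $\kappa(0)=k:=F^{-1}(p)$. Both obstructions appear as $\varepsilon\downarrow0$.

\subsection{The shear obstruction}

A shear parallel to the boundary preserves a half-plane, so it has very little effect on a slightly bent one. We add a transversal shear of order $\varepsilon$. By itself this lowers the probability when $k>0$, but the interaction of the two shears can raise it by more.

\begin{lemma}\label{lem:shear}
Assume \eqref{eq:D} with $\nu>2$, and let \eqref{eq:psi} hold with $2<N<1+\nu/2$. Then $L_{\varepsilon,\psi}$ is $p$-obstructed for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $Z=(\xi_1-\kappa,\xi_2)$, and let $\varrho$ be its density. For constants $c>0$ and $\gamma$, to be chosen, put
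\[
 V(x_1,x_2)=\bigl(\varepsilon(\gamma-cx_2),\,-x_1\bigr),\qquad
 P(t)=\PP\bigl(Z+tV(Z)\in L_{\varepsilon,\psi}\bigr).
\]
The vector $Z+tV(Z)$ is an affine image of $(\xi_1,\xi_2)$. Its coefficients are affine in $t$, and its matrix is invertible for small $|t|$. By \eqref{eq:kappa}, $P(0)=p$. We will arrange that $P'(0)=0$ and $P''(0)>0$.

\smallskip
\noindent\textit{Step 1: the two derivatives.}
Let $\varrho_t$ be the density of $Z+tV(Z)$. By the change of variables formula and \eqref{eq:rho}, its first two derivatives in $t$ are $O((1+|x|)^{-2-\nu})$, uniformly for small $|t|$. Differentiating $\E\chi(Z+tV(Z))$ for test functions $\chi$, and using $\Div V=0$, we find
\[
 \partial_t\varrho_t|_{t=0}=-\Div(\varrho V),\qquad
 \partial_t^2\varrho_t|_{t=0}=\Div\bigl((V\cdot\nabla\varrho)V+\varrho\,(V\cdot\nabla)V\bigr).
\]
Both vector fields are $O(|x|^{-1-\nu})$ at infinity, so the divergence theorem applies on $L_{\varepsilon,\psi}$.

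Parametrize the boundary by $(-\varepsilon\psi(x),x)$, $x\in\R$. The outer normal times the length element is $(1,\varepsilon\psi'(x))\dd x$. With $W(x)=\gamma-cx$, we have on the boundary
\[
 V=\varepsilon(W,\psi),\qquad(V\cdot\nabla)V=(-c\varepsilon^2\psi,\,-\varepsilon W).
\]
Consequently,
\begin{align}
 P'(0)&=-\varepsilon\int_\R(W+\varepsilon\psi\psi')\rho\dd x,\label{eq:first}\\
 P''(0)&=\varepsilon^2\int_\R\Bigl[(W+\varepsilon\psi\psi')(W\partial_1\rho+\psi\,\partial_2\rho)-(c\psi+\psi'W)\rho\Bigr]\dd x,\label{eq:secondP}
\end{align}
where $\rho$ and its derivatives are evaluated at $(\kappa-\varepsilon\psi(x),x)$.

\smallskip
\noindent\textit{Step 2: the limit $\varepsilon\downarrow0$.}
Keep $c$ fixed. Convexity and \eqref{eq:psi} give $|\psi'(x)|\le C(1+|x|)^{N-1}$. Since $\kappa$ stays bounded, we have $\varepsilon\psi\le C+|\kappa-\varepsilon\psi|$. Hence \eqref{eq:rho} gives, at the same points,
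\begin{equation}\label{eq:domination}
 \rho+(1+|x|+\varepsilon\psi)|\nabla\rho|\le C(1+|x|)^{-2-\nu},
\end{equation}
uniformly for small $\varepsilon$. Note that $(1+|x|)^{2N-3-\nu}$ is integrable, because $N<1+\nu/2$.

Choose
\[
 \gamma=\frac{c\int x\rho\dd x-\varepsilon\int\psi\psi'\rho\dd x}{\int\rho\dd x},
\]
so that $P'(0)=0$ by \eqref{eq:first}. Since $\int x\rho(k,x)\dd x=0$, dominated convergence gives $\gamma\to0$. By \eqref{eq:domination}, the integrand in \eqref{eq:secondP} is bounded by $C(1+|x|)^{2N-3-\nu}$. Therefore
\[
 \lim_{\varepsilon\downarrow0}\frac{P''(0)}{\varepsilon^2}
 =\int_\R\bigl[c^2x^2\partial_1\rho-cx\psi\,\partial_2\rho-c\psi\rho+cx\psi'\rho\bigr]\dd x,
\]
where $\rho$ is now evaluated at $(k,x)$. Radial symmetry gives $x\,\partial_1\rho=k\,\partial_2\rho$ there. Integrating by parts,
\[
 \int x^2\partial_1\rho\dd x=-kf(k),\qquad-\int x\psi\,\partial_2\rho\dd x=\int(\psi+x\psi')\rho\dd x .
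\]
We arrive at
\begin{equation}\label{eq:limit}
 \lim_{\varepsilon\downarrow0}\frac{P''(0)}{\varepsilon^2}=2c\int_\R x\psi'(x)\rho(k,x)\dd x-c^2kf(k).
\end{equation}

\smallskip
\noindent\textit{Step 3: the sign.}
Convexity and $\psi(0)=0$ give $x\psi'(x)\ge\psi(x)\ge0$, so the integral in \eqref{eq:limit} is positive. Choose $c>0$ so small that the limit is positive. For small $\varepsilon$ we then have $P''(0)>0$, and hence $P(\pm t)>p=P(0)$ for some small $t>0$.

Finally, translate all three random vectors by $(\tau,0)$ with $\tau>0$ small. The middle probability becomes smaller than $p$, while the other two remain larger. This is \eqref{eq:obstructed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
Sufficiency is Proposition~\ref{prop:slab}. If $K$ is neither a half-space nor a slab, choose $N\in(2,1+\nu/2)$ and apply Lemmas~\ref{lem:blowup} and~\ref{lem:shear}.

It remains to exclude $p<1/2$. Take $y_0\in\partial K$ and a vector $v$ such that $y_0+v$ is interior to $K$. For $\sigma>0$ let $A\xi=\sigma\xi_1v$ and $b=y_0-\sigma^2v$. Then $b\notin K$, and
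\[
 P_K(\pm A,b)\ge\PP(\sigma\le\xi_1\le\sigma+1/\sigma)\longrightarrow\tfrac12\qquad(\sigma\downarrow0).
\]
For small $\sigma$ both pairs $(\pm A,b)$ belong to $\CC_p(K)$, but their midpoint $(0,b)$ does not.
\end{proof}

\subsection{The tail obstruction}

When $\nu<2$, the integrals in Step 2 are no longer dominated. In this case the tails already destroy convexity of the threshold.

\begin{lemma}\label{lem:tail}
Under the assumptions of Theorem~\ref{thm:tail}, and with $\psi(x)=x^2$, the function $\kappa$ is not convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:kappa} can be written as
\begin{equation}\label{eq:loss}
 F(\kappa)-F(k)=\Lambda(\varepsilon):=\int_\R\int_{\kappa-\varepsilon x^2}^{\kappa}\rho(s,x)\dd s\dd x .
\end{equation}
Put $J(t)=\int_\R x^2\rho(t,x)\dd x$. Suppose that $\kappa$ is convex. Then $(\kappa(\varepsilon)-k)/\varepsilon$ is nondecreasing in $\varepsilon$.

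If $\nu\le1$, then $J(k)=\infty$. Fatou's lemma gives $\Lambda(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\downarrow0$. Hence $(\kappa-k)/\varepsilon\to\infty$, a contradiction.

Let $1<\nu<2$. Then $J$ is finite and locally Lipschitz. Since $\rho(s,x)\le\rho(0,x)$, dominated convergence gives $\Lambda(\varepsilon)/\varepsilon\to J(k)$. Thus $\kappa-k=O(\varepsilon)$, and convexity implies
\begin{equation}\label{eq:tangent}
 f(k)(\kappa-k)\ge\varepsilon J(k).
\end{equation}
We now estimate the next term. We have
\[
 \varepsilon J(\kappa)-\Lambda(\varepsilon)=\int_\R\int_{\kappa-\varepsilon x^2}^{\kappa}\bigl(\rho(\kappa,x)-\rho(s,x)\bigr)\dd s\dd x .
\]
The integrand can be negative only if $|s|<|\kappa|$. There the bound on $\varphi_2'$ shows that it is at least $-C(\kappa-s)(1+x^2)^{-2-\nu/2}$. The total negative contribution is thus bounded in absolute value by
\[
 C\varepsilon^2\int_\R x^4(1+x^2)^{-2-\nu/2}\dd x=O(\varepsilon^2).
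\]
For small $\varepsilon$, the region of integration contains the rectangle
\[
 1\le\varepsilon x\le2,\qquad-\tfrac12\le\varepsilon s\le-\tfrac14 .
\]
Since $r^{1+\nu/2}\varphi_2(r)$ has a positive limit, the integrand is at least $c\varepsilon^{2+\nu}$ on this rectangle, for some $c>0$. Its area is $\varepsilon^{-2}/4$. As $f$ is locally Lipschitz, \eqref{eq:loss} now gives
\[
 f(k)(\kappa-k)=\Lambda(\varepsilon)+O(\varepsilon^2)\le\varepsilon J(k)-\tfrac c4\varepsilon^\nu+O(\varepsilon^2).
\]
Because $\nu<2$, this contradicts \eqref{eq:tangent} for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\psi(x)=x^2$ and $L=L_{1,\psi}$. For $\sigma>0$ take $A=\diag(\sigma,1)$ and $b=(-\theta,0)$. Then
\[
 P_L(A,b)=\PP(\sigma\xi_1+\xi_2^2\le\theta),
\]
so $P_L(A,b)-p$ has the sign of $\theta-\sigma\kappa(1/\sigma)$. The function $\sigma\mapsto\sigma\kappa(1/\sigma)$ is convex if and only if $\kappa$ is. By Lemma~\ref{lem:tail} and continuity, it violates midpoint convexity at some $\sigma_0,\sigma_1>0$. Choosing $\theta_i$ slightly larger than $\sigma_i\kappa(1/\sigma_i)$ gives \eqref{eq:obstructed}. Lemma~\ref{lem:blowup} completes the proof.
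\end{proof}

\section{Gaussian, Student and stable measures}\label{sec:class}

It remains to check the hypotheses for the three families.

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
An invertible linear change of $(a,b,c,d)$ reduces the statement to the standard Gaussian vector. Its profile satisfies \eqref{eq:D} for every $\nu$. The section $r=1$ of $H_p$ is $\CC_p(B^2)$, which is not convex by Theorem~\ref{thm:shear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Theorem~\ref{thm:two} shows that (3) implies (2), and (2) clearly implies (1). We show that (1) fails for all the other laws. Student laws are covered by Theorem~\ref{thm:shear} when $\nu>2$ and by Theorem~\ref{thm:tail} when $\nu<2$. The stable law with $\alpha=2$ is Gaussian.

Let $0<\alpha<2$, and let $\varphi_n$ be the profile of the isotropic $\alpha$-stable law in $\R^n$. It is continuous and positive, and $s^{(n+\alpha)/2}\varphi_n(s)$ has a positive limit at infinity \cite{BG}. Integrating out two coordinates gives
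\[
 \varphi_n(s)=\pi\int_s^\infty\varphi_{n+2}(r)\dd r .
\]
Hence $\varphi_n'=-\pi\varphi_{n+2}$ and $\varphi_n''=\pi^2\varphi_{n+4}$. Thus \eqref{eq:D} holds with $\nu=\alpha$, and Theorem~\ref{thm:tail} applies.
\end{proof}

\begin{remark}
A standard argument shows that the Gaussian constraint is nevertheless close to convex at high levels. For standard Gaussian $\xi$, $p>1/2$ and $k=F^{-1}(p)$,
\[
 \conv\CC_p(B^m)\subseteq(1+k^{-2})\,\CC_p(B^m).
\]
Indeed, let $(A,b)\in\CC_p(B^m)$ and $Y=|A\xi+b|$. Choose a unit vector $u$ with $|A^Tu|=\|A\|$ and $u\cdot b\ge0$. Since $B^m\subseteq\{u\cdot y\le1\}$, we get $\|A\|\le1/k$. So $Y$ is a $1/k$-Lipschitz function of $\xi$, and the Gaussian isoperimetric inequality \cite{Bo2} gives $\PP(Y\le1+s)\ge F(k+ks)$ for $s\ge0$. Therefore
\[
 \E(Y-1)_+\le k^{-1}\E(\xi_1-k)_+\le(1-p)k^{-2}.
\]
The left-hand side is convex in $(A,b)$, so the bound holds on the convex hull. There Markov's inequality gives $\PP(Y>1+k^{-2})\le1-p$.
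\end{remark}

\begin{remark}
We have not determined the smallest possible $p_0$ in Theorem~\ref{thm:two}. For $\nu\le2$ our results concern half-spaces, slabs and balls, and hence also ellipsoids. We do not claim a classification of all targets in that range.
\end{remark}

\end{document}
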